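\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Shortest recurrences for PSOPs]{Partial-skew-orthogonal polynomials and their shortest recurrence relations}
\author{Claude}
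\date{Autonomous unpublished manuscript}

\begin{abstract}
Partial-skew-orthogonal polynomials (PSOPs) were introduced by Chang, He, Hu and Li, who showed that for the Bures kernel they obey a four-term recurrence, the spectral problem of the B-Toda lattice. For a general skew-symmetric kernel $\omega$, we determine whether the PSOPs satisfy a recurrence whose coefficients are polynomials of bounded degree, and how short it can be. Such a recurrence exists for all weights if and only if $(h(x)-h(y))\omega(x,y)$ has finite rank for some nonconstant rational function $h$. The shortest one then has exactly $2d+m+1$ terms for generic weights, where $d$ and $m$ are explicit invariants of $\omega$. For every other kernel, generic weights admit no recurrence at all. As a consequence, we find all kernels with a four-term recurrence, and show that the B-Toda spectral problem characterizes the Bures kernel up to translation and scaling.
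\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Orthogonal polynomials owe much of their role in random matrix theory and integrable systems to one algebraic fact: whatever the weight, they satisfy a three-term recurrence. This relation yields the Christoffel--Darboux formula for unitary ensembles and serves as the spectral problem of the Toda lattice. For Pfaffian ensembles the picture is different. Skew-orthogonal polynomials are the wave functions of the Pfaff lattice, whose Lax matrix is in general a full Hessenberg matrix \cite{AHM}.

The Bures ensemble \cite{FK} is an exception. Chang, He, Hu and Li \cite{CHHL} attached a family of \textit{partial-skew-orthogonal polynomials} (PSOPs) $P_n$ to a skew-symmetric kernel $\omega(x,y)$ and a weight $\rho$, and derived nine integrable lattices from them. For the Bures kernel $\omega=(x-y)/(x+y)$ and an arbitrary weight, they proved a four-term recurrence
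\begin{equation}\label{eq:four}
z(P_n+u_nP_{n-1})=P_{n+1}+\xi_nP_n+\eta_nP_{n-1}+\zeta_nP_{n-2},
\end{equation}
which gives the Lax pair of the $1+1$ dimensional B-Toda lattice. It is natural to ask which other kernels have a recurrence, and of what length.

The related results known to us give sufficient conditions for particular kernels or moment constraints. The model for \eqref{eq:four} is the four-term recurrence of Cauchy biorthogonal polynomials \cite{BGS}, which was extended in \cite{CLTY} to a $(k+l+2)$-term recurrence for the kernel $1/(x^k+y^l)$. Li and Yu derived the B-Toda hierarchy from a rank two shift condition \cite{LY1} and studied further moment constraints \cite{LY2}. PSOPs have also appeared in a $\theta$-deformed Bures ensemble \cite{FL} and in the Novikov peakon problem \cite{Ch}. Recently Ma\~nas \cite{Ma} obtained finite-band skew recurrences of mixed type, in particular from a shifted Bures kernel. For converse statements, the closest precedent we know lies in numerical linear algebra. The Faber--Manteuffel theorem \cite{FM} describes the matrices whose orthogonal Krylov bases satisfy a short recurrence for every initial vector; see also \cite{BM}.

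In this paper we answer the question under two mild assumptions on $\omega$, and we allow the recurrence coefficients to be arbitrary polynomials of bounded degree. Suppose that
\[
(f(x)-g(y))\,\omega(x,y)\quad\text{has finite rank}
\]
for some nonconstant rational functions $f,g$. Choose such a pair with $d=\deg f$ minimal, and let $m$ be the dimension over $\C(f)$ of the span of the functions $1$ and $\omega(x,\cdot)$. Our main result, Theorem \ref{th:main}, states that the PSOPs satisfy a recurrence with
\[
2d+m+1\quad\text{terms}
\]
for every weight for which they exist, and that for generic weights they satisfy no shorter one. If there is no such pair $(f,g)$, then for generic weights they satisfy no recurrence of any length. The Bures kernel has $d=m=1$. We go on to find all kernels with a four-term recurrence (Theorem \ref{th:four}), and the exact length for the kernels $(q(x)-q(y))/(q(x)+q(y))$ behind the $2+1$ dimensional B-Toda lattice of \cite{CHHL} (Theorem \ref{th:q}).

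The finite rank condition is a displacement structure in the sense of \cite{KKM}; kernels of this type are also familiar as integrable kernels \cite{IIKS}. The main work is to show that it is necessary. We use a duality for finitely supported measures, which extends that of discrete orthogonal polynomials \cite{dBS,Bo} and replaces the kernel matrix by its inverse. Under this duality a recurrence either becomes shorter or reveals the functions $f$ and $g$, and an induction follows. Other borrowed ideas are the invariance of displacement rank under inversion \cite{KKM}, Amitsur's lemma on locally linearly dependent operators (see \cite{BS}), and the use of L\"uroth's theorem for curves with separated variables \cite{FMR}.

The paper is arranged as follows. Section \ref{sec:psop} recalls the PSOPs and defines the index of a kernel. In Section \ref{sec:bi} we bound the length of a recurrence from below, for general biorthogonal polynomials. The main theorem is proved in Section \ref{sec:main} and applied to specific kernels in Section \ref{sec:ex}. Section \ref{sec:conc} contains concluding remarks, and an appendix collects the facts on ultraproducts that we need.

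\section{PSOPs and the index of a kernel}\label{sec:psop}

We write $\Pi_n$ for the space of polynomials of degree at most $n$, over the field under consideration.

\subsection{PSOPs and recurrence relations}
Let $I\subset\R$ be an open interval and let $\omega:I\times I\to\R$ satisfy $\omega(x,y)=-\omega(y,x)$. We assume throughout that
\begin{enumerate}[(H1)]
\item $\omega$ is locally bounded on $I\times I$ and continuous off the diagonal;
\item for each $N$, $\det\big(1+\omega(x_a,x_b)\big)_{a,b=1}^N\ne0$ for almost all $(x_1,\dots,x_N)\in I^N$.
\end{enumerate}
By the first identity in the proof of Lemma \ref{lem:basic} below, this determinant is the square of the Pfaffian in the existence theorem of \cite[Section 2.2]{CHHL}. Hence (H2) is implied by the sign condition imposed there.

A \textit{weight} is a positive continuous function $\rho$ on $I$ such that $(1+|x|)^k(1+|y|)^k(1+|\omega(x,y)|)\rho(x)\rho(y)$ is integrable for all $k$. Put
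\[
\langle P,Q\rangle=\iint P(x)Q(y)\omega(x,y)\rho(x)\rho(y)\,dx\,dy,\qquad \beta(P)=\int P(x)\rho(x)\,dx.
\]
With the Pfaffian entries $\Pf(i,j)=\langle z^i,z^j\rangle$, $\Pf(d_0,i)=\beta(z^i)$, $\Pf(i,z)=z^i$ and $\Pf(d_0,z)=0$, the monic PSOPs are defined by
\begin{align*}
\tau_{2n}&=\Pf(0,\dots,2n-1),&\tau_{2n}P_{2n}&=\Pf(0,\dots,2n,z),\\
\tau_{2n+1}&=\Pf(d_0,0,\dots,2n),&\tau_{2n+1}P_{2n+1}&=\Pf(d_0,0,\dots,2n+1,z).
\end{align*}
We call $\rho$ \textit{normal} if all $\tau_n\neq0$. It is proved in \cite[Section 2.2]{CHHL} that, for $Q\in\Pi_n$,
\begin{equation}\label{eq:pso}
\langle P_n,Q\rangle=0\quad(n\text{ even}),\qquad \langle P_n,Q\rangle=-\frac{\tau_{n+1}}{\tau_n}\beta(Q)\quad(n\text{ odd}).
\end{equation}
These are algebraic identities in the moments, so they also hold for finitely supported measures as long as $\tau_n\ne0$.

\begin{define}\label{def:rec}
The PSOPs satisfy a recurrence of order $r$, or an $(r+1)$-term recurrence, if there is a constant $D$ such that for every $n\ge0$
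\[
A_{n,0}(z)P_n(z)+A_{n,1}(z)P_{n+1}(z)+\dots+A_{n,r}(z)P_{n+r}(z)=0
\]
with polynomials $A_{n,j}$ of degree at most $D$, not all zero.
\end{define}

The bound $D$ is essential, since any two polynomials are related over $\R[z]$. Complex coefficients give the same notion, by taking real or imaginary parts.

It is convenient to work with the kernel $K=1+\omega$ and its bilinear form
\[
B(P,Q)=\langle P,Q\rangle+\beta(P)\beta(Q).
\]
For the Bures kernel, the following lemma is the known link with Cauchy biorthogonal polynomials \cite{FK,Ch}. We assume in it that the $\tau_j$ involved are nonzero.

\begin{lemma}\label{lem:basic}
We have $\det(B(z^i,z^j))_{i,j=0}^{n-1}=\tau_n^2$ and
\begin{equation}\label{eq:B}
B(P_n,Q)=(-1)^n\frac{\tau_{n+1}}{\tau_n}\beta(Q),\qquad Q\in\Pi_n.
\end{equation}
Consequently:
\begin{enumerate}[(i)]
\item $\pi_n=P_n+u_nP_{n-1}$, with $u_n=\tau_{n+1}\tau_{n-1}/\tau_n^2$, is the monic polynomial of degree $n$ with $B(\pi_n,\Pi_{n-1})=0$;
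\item if $P\in\Pi_l$, $l\ge n$, and $B(P,\cdot)$ is a multiple of $\beta$ on $\Pi_n$, then $P\in\spn(P_n,\dots,P_l)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a skew-symmetric matrix $A$ and a vector $v$, the determinant $\det(A+vv^\top)=\det A+v^\top\operatorname{adj}(A)v$ equals $\Pf(A)^2$ in even size. In odd size it is the square of the Pfaffian of $A$ bordered by $v$. This gives the first claim. Expanding the Pfaffians shows that $\beta(P_n)=\tau_{n+1}/\tau_n$ for even $n$ and $\beta(P_n)=0$ for odd $n$. Thus \eqref{eq:B} follows from \eqref{eq:pso}, and (i) follows from \eqref{eq:B}.

For (ii), subtract a combination of $P_n,\dots,P_l$ to reduce to $P\in\Pi_{n-1}$. By \eqref{eq:B}, some $P-cP_n$ is $B$-orthogonal to $\Pi_n$. It vanishes because $\tau_{n+1}\ne0$, so $c=0$ and $P=0$.
\end{proof}

\subsection{The index of a kernel}
The induction in Section \ref{sec:bi} changes both the kernel and the ground field, so we need a general setting. Let $\F$ be an algebraically closed field of characteristic zero and let $E\subset\F$ be infinite. A \textit{kernel} is a function $K:E\times E\to\F$. Its \textit{rank} is the dimension of the span of its rows $K(x,\cdot)$, that is, the supremum of the sizes of its nonzero minors. We call $K$ \textit{regular} if all its principal minors are nonzero.

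Let $K$ have infinite rank. A pair $(f,g)$ of nonconstant rational functions is \textit{admissible} if $(f(x)-g(y))K(x,y)$ has finite rank. Poles may be ignored here, since deleting finitely many rows and columns does not affect finiteness of the rank.

\begin{lemma}\label{lem:pair}
Suppose that $K$ has an admissible pair over some extension field of $\F$. Then it has an admissible pair $(f,g)$ over $\F$ such that the admissible pairs over any extension are exactly the pairs $(\varphi\circ f,\varphi\circ g)$, with $\varphi$ rational and nonconstant.
\end{lemma}
\begin{proof}
Consider all $(f,g)\in\F(z)^2$, constants included, for which $(f(x)-g(y))K$ has finite rank. This set is closed under componentwise sums and products, because
\[
f(x)\tilde f(x)-g(y)\tilde g(y)=f(x)\big(\tilde f(x)-\tilde g(y)\big)+\big(f(x)-g(y)\big)\tilde g(y).
\]
As $K$ has infinite rank, $f=0$ if and only if $g=0$. The set is also closed under inverses of nonzero elements. It is therefore a field containing $\F$, and each projection embeds it in $\F(z)$. By L\"uroth's theorem it equals $\F$ or is generated by one pair $(f,g)$.

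Now fix the degrees of a pair $(\tilde f,\tilde g)$ and a bound for the rank. Admissibility, after clearing denominators, is then a system of polynomial equations over $\F$ in the coefficients of the pair. The condition that $\tilde f$ is not a rational function of $f$ (or is nonconstant, if the field above is $\F$) is constructible over $\F$. The two conditions have no common solution over $\F$. By the Nullstellensatz they have none over any extension.
\end{proof}

We call $(f,g)$ the \textit{minimal pair}. It is unique up to applying one M\"obius transformation to both entries. The functions on $E$, taken modulo finitely supported ones, form a vector space over $\F(z)$, and hence over $\F(g)$.

\begin{define}
Let $(f,g)$ be the minimal pair, and let $m$ be the dimension over $\F(g)$ of the span of the rows of $K$ in this space. The index of $K$ is
\[
\sigma(K)=\deg f+\deg g+m.
\]
If there is no admissible pair, we put $\sigma(K)=\infty$.
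\end{define}

The pair is \textit{normalized} if $f$ and $g$ have no poles on $E\cup\{\infty\}$. In that case let $\V_j$ be the span of the rows of the kernels $(f(x)^i-g(y)^i)K(x,y)$, $1\le i\le j$, and let $\V_0=0$. From
\begin{equation}\label{eq:tele}
f(x)^i-g(y)^i=\sum_{b=0}^{i-1}f(x)^{i-1-b}g(y)^b\,(f(x)-g(y))
\end{equation}
we get $\V_j=\V_1+g\V_1+\dots+g^{j-1}\V_1$. Multiplication by $g$ maps $\V_j/\V_{j-1}$ onto $\V_{j+1}/\V_j$, so these dimensions are nonincreasing. Their limit is the rank of the $\F[g]$-module generated by $\V_1$, whose torsion consists of its finitely supported elements. Hence $m$ is finite and
\begin{equation}\label{eq:growth}
\dim\V_j/\V_{j-1}\ge m\quad\text{for all }j\ge1,\text{ with equality for large }j.
\end{equation}

\begin{lemma}\label{lem:mono}
If $K$ has infinite rank and is the restriction of a kernel $K'$ over an extension field $\F'$, then $\sigma(K)\le\sigma(K')$.
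\end{lemma}
\begin{proof}
We may assume $\sigma(K')<\infty$. The minimal pair $(f',g')$ of $K'$ is admissible for $K$, so it equals $(\varphi\circ f,\varphi\circ g)$. Thus $\deg f\le\deg f'$, $\deg g\le\deg g'$ and $\F'(g')\subset\F'(g)$. Rows of $K'$ that are dependent over $\F'(g')$ restrict to rows of $K$ that are dependent over $\F'(g)$. Expanding the coefficients of a relation in a basis of $\F'$ over $\F$ shows that they are dependent over $\F(g)$.
\end{proof}

We return to $K=1+\omega$ on $I$, with $\F=\C$. It has infinite rank by (H2), and it has the same admissible pairs as $\omega$. Since the image of $\R\cup\{\infty\}$ under a rational function is a curve, we can normalize the minimal pair so that it has no poles on $\R\cup\{\infty\}$. We write $\sigma(\omega)$ for $\sigma(K)$.

\begin{lemma}\label{lem:skew}
Let $K=1+\omega$.
\begin{enumerate}[(i)]
\item The minimal pair, if it exists, satisfies $g=\iota\circ f$ for a M\"obius transformation $\iota$ with $\iota\circ\iota=\mathrm{id}$. Moreover
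\[
\sigma(\omega)=2d+m,\qquad d=\deg f,\qquad m=\dim_{\C(f)}\spn_{\C(f)}\{1,\ \omega(x,\cdot):x\in I\}.
\]
\item $\sigma(\omega)<\infty$ if and only if $(h(x)-h(y))\omega(x,y)$ has finite rank for some nonconstant rational $h$.
\item There is a countable dense set $E\subset I$ on which $K$ is regular, and $\sigma(K|_{E\times E})=\sigma(\omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By skew-symmetry $(g,f)$ is admissible, so $g=\iota\circ f$ and $f=\iota\circ g$ for a rational $\iota$. Hence $\iota\circ\iota=\mathrm{id}$, $\deg g=d$ and $\C(g)=\C(f)$. It remains to show that $1$ lies in the $\C(f)$-span $\V$ of the rows of $K$. Write $(f(x)-g(y))K(x,y)=\sum_lU_l(x)V_l(y)$ with $V_l\in\V_1$. Since $K(y,x)=2-K(x,y)$,
\[
\sum_lV_l(x)U_l\equiv2f-2g(x)\cdot1\pmod{\V}\qquad\text{for every }x\in I.
\]
If $1\notin\V$, the classes of $1$ and $f$ modulo $\V$ are independent over $\C$. Applying a $\C$-linear functional that takes the values $0$ and $1$ on them gives $\sum_lc_lV_l(x)=2$ for all $x$. Thus $1\in\V$ after all.

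(ii) If $(f,g)$ is admissible, then $(f+g,f+g)$ and $(fg,fg)$ belong to the field of pairs in Lemma \ref{lem:pair}, and one of them is nonconstant. The converse is clear.

(iii) By (H2), a sequence of independent random points with a positive density almost surely gives such a set $E$. Take a minor of $K$, weighted by continuous factors, at points of $I$. By (H1) it is a limit of such minors at points of $E$, provided we approximate equal points by equal points. So the admissible pairs and the dimensions of the $\V_j$ are the same on $E$ and on $I$. Now use \eqref{eq:growth}.
\end{proof}

\section{A lower bound for biorthogonal polynomials}\label{sec:bi}

In this section $K$ is an arbitrary regular kernel on an infinite set $E\subset\F$. No symmetry is assumed.

\subsection{Generic masses and a duality}
Let $S=\{x_1,\dots,x_N\}\subset E$, put $K_{ab}=K(x_a,x_b)$, and let the masses $\rho_1,\dots,\rho_N$ be indeterminates. Over $\LL=\F(\rho_1,\dots,\rho_N)$ define
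\[
B(P,Q)=\sum_{a,b}P(x_a)\rho_aK_{ab}\rho_bQ(x_b),\qquad \beta(P)=\sum_aP(x_a)\rho_a .
\]
Let $\Delta_n=\det(B(z^i,z^j))_{i,j=0}^{n-1}$. By the Cauchy--Binet formula, the coefficient of $\rho_1^2\cdots\rho_n^2$ in $\Delta_n$ is a squared Vandermonde determinant times a principal minor of $K$. So for $n\le N$ we have $\Delta_n\neq0$, and there is a unique monic $\pi_n$ of degree $n$ with $B(\pi_n,\Pi_{n-1})=0$.

The coefficients of $\Delta_n\pi_n$ are polynomials in the masses. Therefore, linear dependence over $\LL$ of finitely many products $F(z)\pi_n(z)$, with $F\in\F[z]$, means that certain polynomials in the masses vanish identically. Setting some masses to zero, we see that \textit{such a dependence passes from $S$ to every subset with at least as many points as the largest degree $n$ involved}.

\begin{define}
The kernel $K$ has property $(R_r)$ if there are $D$ and $n_0$ such that, for all $n\ge n_0$ and all finite $S\subset E$ with $|S|>n+r$, the polynomials $z^i\pi_{n+j}$ $(0\le i\le D,\ 0\le j\le r)$ are linearly dependent over $\LL$.
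\end{define}

Put
\[
W_a=\prod_{b\ne a}(x_a-x_b)^{-1},\qquad \nu_a=W_a/\rho_a,\qquad G=(K_{ab})^{-1}.
\]
Then $\LL=\F(\nu_1,\dots,\nu_N)$. By Jacobi's formula for the minors of an inverse, all principal minors of $G$ are nonzero. Let $\hat\pi_k$ be the monic polynomials built from $(G,\nu)$ in the same way as $\pi_n$ is built from $(K,\rho)$. We use the following consequence of Lagrange interpolation:
\begin{equation}\label{eq:lag}
\sum_aw_aQ(x_a)=0\ \ \forall Q\in\Pi_{l-1}\iff w_a=W_ap(x_a)\ \text{ for some }p\in\Pi_{N-l-1}.
\end{equation}

\begin{lemma}\label{lem:dual}
For $0\le k\le N-1$ there is a nonzero $c_k\in\LL$ such that
\[
\rho_a\pi_{N-1-k}(x_a)=c_k\sum_b\hat\pi_k(x_b)\nu_bG_{ba},\qquad a=1,\dots,N.
\]
\end{lemma}
\begin{proof}
Let $n=N-1-k$. By \eqref{eq:lag} and the orthogonality of $\pi_n$, there is $p\in\Pi_k$ with $\sum_a\pi_n(x_a)\rho_aK_{ab}=\nu_bp(x_b)$. Hence $\rho_a\pi_n(x_a)=\sum_bp(x_b)\nu_bG_{ba}$, and $p\ne0$ since $n<N$. For $Q\in\Pi_{k-1}$, \eqref{eq:lag} gives
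\[
\sum_{a,b}p(x_b)\nu_bG_{ba}\nu_aQ(x_a)=\sum_aW_a\pi_n(x_a)Q(x_a)=0 .
\]
So $p$ is a multiple of $\hat\pi_k$.
\end{proof}

The next statement is a form of Amitsur's lemma.

\begin{coro}\label{cor:rank}
Suppose that the polynomials $z^i\pi_{N-1-k-j}$ $(0\le i\le D,\ 0\le j\le r)$ are linearly dependent. Then there are $A_j\in\LL[x]$ of degree at most $D$, not all zero, such that $C(x,y)=\sum_{j=0}^rA_j(x)\hat\pi_{k+j}(y)$ satisfies
\[
\rank\big(C(x_a,x_b)G_{ba}\big)_{a,b}\le(D+1)(k+r+1).
\]
\end{coro}
\begin{proof}
On the space of polynomials with $\deg_x\le D$ and $\deg_y\le k+r$, define a linear map to $\LL^N$ by $\Lambda(C)_a=\sum_bC(x_a,x_b)\nu_bG_{ba}$. By Lemma \ref{lem:dual}, the dependence gives a $C$ of the stated form with $\Lambda(C)=0$. Differentiating this identity in $\nu_b$ yields
\[
\big(C(x_a,x_b)G_{ba}\big)_{a=1}^N=-\Lambda(\partial C/\partial\nu_b).
\]
All these vectors lie in the image of $\Lambda$.
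\end{proof}

\subsection{Recurrences with coefficients in $\F(f)$}
We first treat recurrences whose coefficients are functions of $f$.

\begin{lemma}\label{lem:horner}
Let $(f,g)$ be a normalized minimal pair for $K$, let $r<\sigma(K)$, and fix $J\geq1$. For every large $n$ there is a finite set $S\subset E$ with $|S|>n+r$ such that
\begin{equation}\label{eq:rel}
\sum_{i=0}^Jf^iY_i=0,\qquad Y_i\in\spn_\LL(\pi_n,\dots,\pi_{n+r}),
\end{equation}
has only the zero solution.
\end{lemma}
\begin{proof}
Write $f=f_1/f_2$ and $g=g_1/g_2$ in lowest terms. Then $\deg f_2=\deg f=:d$ and $\deg g_2=\deg g=:e$. Write
\[
(f(x)-g(y))K(x,y)=\sum_lU_l(x)V_l(y),
\]
where the $V_l$ form a basis of $\V_1$ and the $U_l$ are linearly independent. For $1\le j\le J$, the classes of the $g^{j-1}V_l$ span $\V_j/\V_{j-1}$. By \eqref{eq:growth}, we can choose $m$ independent linear combinations $U^j_1,\dots,U^j_m$ of the $U_l$ such that, for any $Y$,
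\begin{equation}\label{eq:top}
g^{j-1}\sum_l\beta(U_lY)V_l\in\V_{j-1}\otimes\LL\quad\Longrightarrow\quad\beta(U^j_1Y)=\dots=\beta(U^j_mY)=0 .
\end{equation}

\textit{Choice of $S$.} Let $n\ge Je+\dim\V_J$. We impose the following conditions.
\begin{enumerate}
\item[$(\mathrm a_0)$] If $w\in\V_J\otimes\LL$ and $\beta(wQ)=0$ for all $Q\in g_2^J\Pi_{n-1-Je}$, then $w=0$.
\item[$(\mathrm a_j)$] For $1\le j\le J$: the $n+e+m$ functionals $Z\mapsto B(f_2Z,z^i/g_2)$, $0\le i<n+e$, and $Z\mapsto\beta(U^j_lf_2Z)$, $1\le l\le m$, have no common nonzero zero in $\Pi_{n+e+m-1}$.
\end{enumerate}
Each condition says that some polynomial in the masses is nonzero, so it persists when $S$ is enlarged. It is thus enough to satisfy them one at a time.

For $(\mathrm a_0)$, take $\dim\V_J$ points on which $\V_J$ restricts bijectively, and interpolate. For $(\mathrm a_j)$, take $n+e+m$ points on which the matrix $\mathsf U=(U^j_l(x_a))$ has rank $m$. Up to nonzero factors, the determinant of the functionals is
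\[
\det\big[\diag(\rho_a/g_2(x_a))\,\mathsf V,\ (K_{ab})^{-1}\mathsf U\big],\qquad \mathsf V=(x_a^i)_{0\le i<n+e}.
\]
Expand it along the first $n+e$ columns. The terms are distinct monomials in the masses. Their coefficients are nonzero multiples of the maximal minors of $(K_{ab})^{-1}\mathsf U$, and these do not all vanish.

\textit{No relation.} Suppose that \eqref{eq:rel} has a nonzero solution, and let $Y_j$ be its last nonzero entry. Then $j\ge1$. Clearing denominators shows that $Y_j=f_2Z$, where $\deg Z\le n+r-d\le n+e+m-1$. For every function $Q$ on $S$,
\begin{equation}\label{eq:move}
0=\sum_iB(f^iY_i,Q)=\sum_iB(Y_i,g^iQ)+\beta(wQ),
\end{equation}
where
\[
w(y)=\sum_i\sum_a\rho_aY_i(x_a)\big(f(x_a)^i-g(y)^i\big)K(x_a,y)\in\V_j\otimes\LL .
\]
If $Q\in g_2^J\Pi_{n-1-Je}$, then all $g^iQ$ lie in $\Pi_{n-1}$, so the sum on the right of \eqref{eq:move} vanishes. Hence $w=0$ by $(\mathrm a_0)$. By \eqref{eq:tele}, $w\equiv g^{j-1}\sum_l\beta(U_lY_j)V_l$ modulo $\V_{j-1}\otimes\LL$. So \eqref{eq:top} gives $\beta(U^j_lf_2Z)=0$ for $1\le l\le m$.

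Next take $Q\in g_2^{j-1}\Pi_{n-1-(j-1)e}$ in \eqref{eq:move}. Only the term $i=j$ survives, so $B(Y_j,g^jQ)=0$. We also have $B(Y_j,\Pi_{n-1})=0$. Therefore $B(f_2Z,p/g_2)=0$ for all
\[
p\in g_1^j\Pi_{n-1-(j-1)e}+g_2\Pi_{n-1}=\Pi_{n+e-1},
\]
where the equality holds because $g_1,g_2$ are coprime and $n\ge je$. Now $(\mathrm a_j)$ gives $Z=0$, a contradiction.
\end{proof}

\subsection{Recurrences with arbitrary coefficients}
We can now treat general coefficients. The proof passes to an ultraproduct of the inverse matrices $G$; see Appendix \ref{app} for the conventions.

\begin{theorem}\label{th:lower}
If a regular kernel $K$ has property $(R_r)$, then $\sigma(K)\le r$.
\end{theorem}
\begin{proof}
We argue by induction on $r$, for all fields and kernels at once. No kernel has $(R_0)$. Let $r\ge1$, and let $K$ have $(R_r)$ with degree bound $D$.

\textit{Step 1: the dual kernel.} For each finite $S\subset E$ we have the matrix $K_S$, its inverse $G_S$, the field $\LL_S$ and the polynomials $\hat\pi_k$. Taking ultraproducts over $S$, we get fields $\F\subset\F^*\subset\LL^*$, a set $E^*\subset\F^*$ containing $E$, regular kernels $K^*$ and $G^*$ on $E^*$, and monic polynomials $\hat\pi_k\in\LL^*[y]$ of degree $k=0,1,2,\dots$. The kernel $K^*$ extends $K$.

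Since each $S$ is finite, every pair $(f,g)$ over $\F^*$ can be normalized over $\F^*$. With $X=\diag(x_a)$ we have, for most $S$,
\[
g(X)^iG_S-G_Sf(X)^i=-G_S\big(f(X)^iK_S-K_Sg(X)^i\big)G_S .
\]
So $(f,g)$ is admissible for $K^*$ if and only if $(g,f)$ is admissible for $G^*$, and the corresponding spaces $\V_j$ have equal dimensions. By \eqref{eq:growth} and Lemma \ref{lem:mono},
\[
\sigma(K)\le\sigma(K^*)=\sigma(G^*).
\]
It remains to prove $\sigma(G^*)\le r$.

We will use the following transfer. Suppose that finitely many products $F\hat\pi_k$, with $F\in\F^*[y]$, are dependent over $\LL^*$. Then they are dependent over $\LL_S$ for most $S$, and hence for generic masses on all subsets of $S$ of sufficient size. This is a finite system of polynomial equations in the points, the entries of $G_S$ and the coefficients of the $F$. So the same dependence holds for the biorthogonal polynomials of $G^*$ on every finite subset of $E^*$ with more points than the largest $k$ involved.

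\textit{Step 2: an ideal.} Let $\mathcal I$ be the ideal of all $C\in\LL^*[x,y]$ such that $C(x,y)G^*(y,x)$ has finite rank. By $(R_r)$ and Corollary \ref{cor:rank}, for every $k$ there are $A_0,\dots,A_r\in\LL^*[x]$ of degree at most $D$, not all zero, with
\begin{equation}\label{eq:Ck}
\sum_{j=0}^rA_j(x)\hat\pi_{k+j}(y)\in\mathcal I .
\end{equation}
This polynomial is nonzero, so $\mathcal I\ne0$. Also $1\notin\mathcal I$, as $G^*$ is regular.

Let $p$ be a nonzero polynomial in one variable. If $p(x)C$ or $p(y)C$ lies in $\mathcal I$, then so does $C$, because $p$ has only finitely many zeros. In particular, $\mathcal I$ contains no nonzero product $p(x)\tilde p(y)$. Since $\LL^*(y)[x]$ is a principal ideal domain, Gauss's lemma shows that $\mathcal I=(\Theta)$ for a polynomial $\Theta$ of degree $\delta\ge1$ in $x$. It does not depend on $k$.

Let $\ell(y)$ be the coefficient of $x^\delta$ in $\Theta$, and put $D_1=D\deg_y\Theta$. Division with remainder gives
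\begin{equation}\label{eq:div}
\ell(y)^DA_j(x)\equiv\sum_{i=0}^{\delta-1}R_{ij}(y)x^i\pmod\Theta,\qquad\deg R_{ij}\le D_1 .
\end{equation}
The matrix $R=(R_{ij})$ is nonzero, since some $\ell^DA_j$ is not in $\mathcal I$. By \eqref{eq:Ck}, each row of $R$ is a relation:
\begin{equation}\label{eq:rows}
\sum_{j=0}^rR_{ij}(y)\hat\pi_{k+j}(y)=0,\qquad0\le i<\delta .
\end{equation}

\textit{Step 3: $R$ has rank at least two over $\LL^*(y)$ for all large $k$.} In this case we eliminate $\hat\pi_{k+r}$ between two independent rows of \eqref{eq:rows}. This gives a nontrivial relation among $\hat\pi_k,\dots,\hat\pi_{k+r-1}$ with coefficients of degree at most $2D_1$. By the transfer in Step 1, $G^*$ has $(R_{r-1})$. By induction, $\sigma(G^*)\le r-1$.

\textit{Step 4: $R$ has rank one for infinitely many $k$.} For such $k$, let $(R_0,\dots,R_r)$ be a nonzero row, and choose $l$ with $R_l\ne0$. From \eqref{eq:div},
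\[
A_j(x)R_l(y)-A_l(x)R_j(y)\in\mathcal I\qquad\text{for all }j.
\]
Here $A_l\ne0$, since otherwise all $A_j$ would vanish. Thus
\[
\big((R_j/R_l)(y)-(A_j/A_l)(x)\big)G^*(y,x)
\]
has finite rank for each $j$. The ratios $R_j/R_l$ are not all constant, by \eqref{eq:rows} and the linear independence of the $\hat\pi_{k+j}$. So $G^*$ has an admissible pair over $\LL^*$.

By Lemma \ref{lem:pair}, $G^*$ has a minimal pair $(g,f)$ over $\F^*$, which we normalize, and $R_j/R_l=\varphi_j\circ g$ with $\deg\varphi_j\le D_1$. Clearing denominators in \eqref{eq:rows}, we obtain a nontrivial relation
\[
\sum_{i=0}^Jg^iY_i=0,\qquad Y_i\in\spn(\hat\pi_k,\dots,\hat\pi_{k+r}),\qquad J=(r+1)D_1 .
\]
By the transfer in Step 1, such a relation holds for generic masses on every finite subset of $E^*$ with more than $k+r$ points. Since $k$ can be arbitrarily large while $J$ is fixed, Lemma \ref{lem:horner} applied to $G^*$ gives $\sigma(G^*)\le r$.
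\end{proof}

\begin{remark}
For $K=1/(x^k+y^l)$ on $(0,\infty)$, the minimal pair is $(z^k,-z^l)$ and $m=1$. Theorem \ref{th:lower} therefore shows that the $(k+l+2)$-term recurrences of \cite{BGS,CLTY} cannot be shortened uniformly in the measures, even if coefficients of higher degree are allowed.
\end{remark}

\section{The shortest recurrence for PSOPs}\label{sec:main}

From now on $K=1+\omega$, and $E\subset I$ is the set from Lemma \ref{lem:skew}(iii).

\subsection{Construction of the recurrence}
Suppose that $\sigma(\omega)<\infty$. Let $f=f_1/f_2$, $g=g_1/g_2$ be the normalized minimal pair, and put
\[
\U_j=\V_j+\spn(1,g,\dots,g^j)=\U_1+g\,\U_1+\dots+g^{j-1}\U_1 .
\]
By Lemma \ref{lem:skew}(i), $\U_1$ spans a space of dimension $m$ over $\C(g)$. As in \eqref{eq:growth}, it follows that
\begin{equation}\label{eq:Uj}
\dim\U_j=mj+O(1).
\end{equation}

\begin{lemma}\label{lem:upper}
Suppose that $\dim\U_j\le j(r+1-2d)$ for some $j\ge1$. Then, for every normal weight, the PSOPs satisfy a recurrence of order $r$ with $D=jd$.
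\end{lemma}
\begin{proof}
For $n<jd$ we can use the trivial relation between $P_n$ and $P_{n+1}$. Let $n\ge jd$, and consider the linear map
\[
\Psi:\ \spn(P_n,\dots,P_{n+r})^{j+1}\to f_2^{-j}\Pi_{n+r+jd},\qquad(Y_0,\dots,Y_j)\mapsto\sum_if^iY_i .
\]
Let $\mathcal Q=g_2^j\Pi_{n-jd}$. For $Q\in\mathcal Q$ and $i\le j$ we have $g^iQ\in\Pi_n$. So \eqref{eq:B} gives a constant $t_i$, independent of $Q$, with
\[
B(f^iY_i,Q)=t_i\,\beta(g^iQ)+\iint\big(f(x)^i-g(y)^i\big)K(x,y)Y_i(x)Q(y)\rho(x)\rho(y)\,dx\,dy .
\]
Let $\mathcal L$ be the space of functionals $Q\mapsto\beta(wQ)$ on $\mathcal Q$, where $w$ runs over those elements of $\U_j$ for which all $\beta(wz^k)$ converge absolutely. By Fubini's theorem, $B(Z,\cdot)|_{\mathcal Q}\in\mathcal L$ for every $Z$ in the image of $\Psi$.

The map $Z\mapsto B(Z,\cdot)|_{\mathcal Q}$ sends $f_2^{-j}\Pi_{n+r+jd}$ onto the dual of $\mathcal Q$. Indeed, this space contains $\Pi_n\supset\mathcal Q$, and $\tau_{n+1}\ne0$. Hence
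\[
\rank\Psi\le(n+r+jd+1)-(n-jd+1)+\dim\U_j\le r+j(r+1).
\]
The domain of $\Psi$ has dimension $(j+1)(r+1)$, which is larger. A nonzero element of the kernel, multiplied by $f_2^j$, is the required relation.
\end{proof}

\subsection{Generic weights}
Fix any weight $\rho_0$, and let $\W$ be the set of weights $\chi\rho_0$, where $\chi$ is continuous and bounded with $\inf\chi>0$. We regard $\W$ as an open subset of the Banach space $C_b(I)$. By Baire's theorem, a meagre subset of $\W$ has dense complement.

\begin{lemma}\label{lem:atom}
Let $\Phi$ be a polynomial in finitely many of the moments $\langle z^i,z^j\rangle$, $\beta(z^i)$. Either its zero set in $\W$ is nowhere dense, or $\Phi$ vanishes for every finitely supported measure on $I$.
\end{lemma}
\begin{proof}
The function $\Phi$ is a continuous polynomial on $C_b(I)$. If it vanishes on a ball, it vanishes identically. Take $\chi\rho_0=\sum_a\rho_a\psi_\epsilon(\cdot-x_a)$, where $\psi_\epsilon$ is a continuous approximate identity with shrinking support. The terms of $\langle z^i,z^j\rangle$ with $a\ne b$ converge by continuity. By skew-symmetry, in a term with $a=b$ we may replace $x^iy^j$ by $(x^iy^j-x^jy^i)/2$. Such a term tends to $0$ because $\omega$ is locally bounded. So the moments tend to those of $\sum_a\rho_a\delta_{x_a}$.
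\end{proof}

Since $\tau_n^2=\Delta_n\ne0$ for generic masses on $n$ points of $E$, the weights that are not normal form a meagre subset of $\W$.

\begin{lemma}\label{lem:Ptopi}
Let $r\ge1$. Suppose that for all $n$ and all finite $S\subset E$ with $|S|>n+r$, the polynomials $z^iP_{n+j}$ $(0\le i\le D,\ 0\le j\le r)$ are dependent for generic masses on $S$. Then $K|_{E\times E}$ has property $(R_r)$.
\end{lemma}
\begin{proof}
Let $\partial=\sum_ax_a\rho_a\,\partial/\partial\rho_a$ and $\nabla=z+\partial$. Fix $Q\in\C[z]$ of degree at most $l-1$, and apply $\partial$ to the identity $B(P_l,Q)=c\,\beta(Q)$ from \eqref{eq:B}. We get
\[
B(\nabla P_l,Q)+B(P_l,zQ)=(\partial c)\beta(Q)+c\,\beta(zQ),
\]
that is, $B(\nabla P_l,Q)=(\partial c)\beta(Q)$. By Lemma \ref{lem:basic}(ii), for $1\le l\le|S|-2$,
\begin{equation}\label{eq:flow}
\nabla P_l\in P_{l+1}+\spn(P_{l-1},P_l).
\end{equation}
(This is the time evolution found in \cite{CHHL,LY2}.)

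Let $n\ge1$ and $|S|>n+r$. We have one relation among $P_{n-1},\dots,P_{n+r-1}$ and one among $P_n,\dots,P_{n+r}$. If they are proportional over $\LL(z)$, they involve only $P_n,\dots,P_{n+r-1}$. Applying $\nabla$ and \eqref{eq:flow} then gives a new relation, whose highest index is larger by one. In either case there are two independent relations among $P_{n-1},\dots,P_{n+r}$ with coefficients of degree at most $D$.

By Lemma \ref{lem:basic}(i), the polynomials $\pi_n,\dots,\pi_{n+r}$ span a hyperplane in $\spn_\LL(P_{n-1},\dots,P_{n+r})$. Some nonzero combination of the two relations satisfies the equation of this hyperplane and has coefficients of degree at most $2D$. It is a relation among $\pi_n,\dots,\pi_{n+r}$.
\end{proof}

Collecting these results, we obtain the main theorem.

\begin{theorem}\label{th:main}
Let $\omega$ be a skew-symmetric kernel satisfying {\rm(H1)} and {\rm(H2)}.
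\begin{enumerate}[(i)]
\item Suppose that $(h(x)-h(y))\omega(x,y)$ has finite rank for some nonconstant rational $h$. Then, for every normal weight, the PSOPs satisfy a recurrence of order $\sigma(\omega)=2d+m$, with a degree bound depending only on $\omega$. For all weights outside a meagre subset of $\W$, they exist and satisfy no recurrence of smaller order.
\item If there is no such $h$, then for all weights outside a meagre subset of $\W$, the PSOPs exist and satisfy no recurrence of any order.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:skew}(ii), the two cases are $\sigma(\omega)<\infty$ and $\sigma(\omega)=\infty$. In the first case, \eqref{eq:Uj} gives $\dim\U_j\le j(m+1)$ for large $j$. So Lemma \ref{lem:upper} applies with $r=2d+m$.

For the negative statements, fix $1\le r<\sigma(\omega)$ and $D$. Let $\W_{r,D}$ be the set of normal weights in $\W$ with a recurrence of order $r$ and degree bound $D$. For each $n$, linear dependence of the polynomials $z^i\tau_{n+j}P_{n+j}$ is the vanishing of certain minors, which are polynomials in the moments. Suppose that $\W_{r,D}$ is not nowhere dense. By Lemma \ref{lem:atom}, all these minors vanish for all finitely supported measures. Lemma \ref{lem:Ptopi} and Theorem \ref{th:lower} then give $\sigma(K|_{E\times E})\le r$, contrary to Lemma \ref{lem:skew}(iii). So each $\W_{r,D}$ is nowhere dense, and the union over $r$ and $D$ is meagre.
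\end{proof}

\section{Some specific kernels}\label{sec:ex}

\subsection{Four-term recurrences and the Bures kernel}
Since $d,m\ge1$, no kernel has a recurrence with fewer than four terms for generic weights. We now determine when four terms suffice. Below, $\Gamma$ denotes a real polynomial of the form
\[
\Gamma(x,y)=axy+b(x+y)+c,\qquad b^2\ne ac .
\]

\begin{theorem}\label{th:four}
Let $\omega$ satisfy {\rm(H1)} and {\rm(H2)}. The PSOPs satisfy, for every normal weight,
\begin{enumerate}[(i)]
\item a four-term recurrence if and only if $\omega$ is a rational function whose reduced denominator has the form $p(x)p(y)\Gamma(x,y)$;
\item a four-term recurrence with coefficients linear in $z$ if and only if $\omega=\kappa(x-y)/\Gamma(x,y)$ for some $\Gamma$ and some $\kappa\neq0$;
\item a recurrence of the form \eqref{eq:four}, with arbitrary constants $u_n,\xi_n,\eta_n,\zeta_n$, if and only if $\omega=\kappa(x-y)/(x+y+c)$ for some $c$ and some $\kappa\ne0$.
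\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Theorem \ref{th:main}, the condition is $d=m=1$. The stated kernels satisfy it, with the pair $f=z$, $g=-(bz+c)/(az+b)$.

Conversely, let $d=m=1$ and take $f=z$, $g=\iota$. The numerator $\tilde\Gamma$ of $x-\iota(y)$ is either $x-y$ or a polynomial of the form $\Gamma$, a priori with complex coefficients. The kernel $\tilde\Gamma\omega$ has finite rank. Its rows are rational off finite sets, as $m=1$, and by skew-symmetry so are its columns. By continuity, $\omega$ is a rational function with denominator dividing $p(x)p(y)\tilde\Gamma$ for some $p$. The factor $\tilde\Gamma$ does not cancel, by (H2), and it is not $x-y$, by (H1). It is the only irreducible factor of the denominator involving both variables, so it is proportional to a real polynomial.

\textit{Sufficiency in (ii) and (iii).} For $\omega=\kappa(x-y)/\Gamma$, the rows of $(f(x)-g(y))K$ lie in $\Pi_1/g_2=\spn(1,g)$. So $\dim\U_1=2$, and Lemma \ref{lem:upper} applies with $j=1$, $r=3$. Multiplying $\omega$ by a constant does not change $P_n$. Hence (iii) reduces, by an affine change of variable, to the theorem of \cite[Section 3.2.2]{CHHL}.

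\textit{Necessity in (ii) and (iii).} By (i), $\omega$ is rational and $\Gamma\omega$ has finite rank. Let $\U$ be the span of $\Pi_1$ and the rows of $\Gamma\omega$. Complete $by+c$ and $ay+b$ to a basis of $\U$ by $w_1,\dots,w_L$, and write
\begin{equation}\label{eq:dec}
\Gamma\omega=U_0(x)(by+c)+\tilde U_0(x)(ay+b)+\sum_{l=1}^LU_l(x)w_l(y).
\end{equation}
The functions $U_1,\dots,U_L$ are nonzero. Choose $S\subset E$ of even size $N\ge\dim\U+3$, such that $\U$ restricts injectively to $S$, $ax+b\ne0$ on $S$, and no $U_l$ with $l\ge1$ vanishes identically on $S$. The matrix $\Omega=(\omega(x_i,x_j))$ is invertible because $N$ is even. We identify functions on $S$ with vectors, and put $X=\diag(x_i)$.

By Lemma \ref{lem:atom}, for generic masses on $S$ there are nonzero $Y_0,Y_1\in\spn(P_{N-3},\dots,P_N)$ with $zY_1=Y_0$. Since $\deg Y_1<N$, the vector $s=(\rho_iY_1(x_i))_i$ is nonzero. By \eqref{eq:pso} and \eqref{eq:lag},
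\begin{equation}\label{eq:s}
\Omega^\top s=t_1+\nu\ell_1,\qquad\Omega^\top Xs=t_0+\nu\ell_0,\qquad t_0,t_1\in\LL,\quad\ell_0,\ell_1\in\Pi_1 .
\end{equation}
As $\Gamma=x(ay+b)+(by+c)$, we obtain, for $y\in S$,
\[
\sum_is_i\Gamma(x_i,y)\omega(x_i,y)=t_0(ay+b)+t_1(by+c)+\nu\,\big[(ay+b)\ell_0+(by+c)\ell_1\big].
\]
The left side lies in $\U$. For generic $\nu$, the equation $\nu p\in\U$ with $p\in\Pi_2$ forces $p=0$. To see this, specialize $\nu$ to $0$ at $\dim\U$ points on which $\U$ restricts bijectively, and to $1$ at the other points. So the bracket vanishes, whence $\ell_1=-\lambda(ay+b)$ and $\ell_0=\lambda(by+c)$ for some $\lambda\in\LL$. Comparison with \eqref{eq:dec} gives
\begin{equation}\label{eq:Us}
U_0\cdot s=t_1,\qquad U_l\cdot s=0\quad(1\le l\le L).
\end{equation}

Let $\varepsilon$ be the solution of $\Omega^\top\varepsilon=(1,\dots,1)^\top$. If $\lambda=0$, then \eqref{eq:s} makes $\varepsilon$ an eigenvector of $X$, so it is supported at one point. This is impossible, because $\Omega$ has zero diagonal. We may therefore scale so that $\lambda=1$. Then $s=t_1\varepsilon-v$, where the entries of $v=(\Omega^\top)^{-1}(aX+b)\nu$ are algebraically independent.

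Suppose that $L\ge1$. Equations \eqref{eq:Us} read
\[
U_0\cdot v=t_1(U_0\cdot\varepsilon-1),\qquad U_1\cdot v=t_1\,U_1\cdot\varepsilon .
\]
So $(U_0\cdot\varepsilon-1)\,U_1\cdot v=(U_1\cdot\varepsilon)\,U_0\cdot v$ identically in $v$. Setting $v=\varepsilon$ gives $U_1\cdot\varepsilon=0$. Then $U_1\cdot v=0$ identically, which is false. Hence $L=0$. The skew-symmetric function $\Gamma\omega$ is thus linear in each variable, so it equals $\kappa(x-y)$.

Finally, under the hypothesis of (iii) we can take $Y_1\in\spn(P_{N-2},P_{N-1})$. Then \eqref{eq:lag} shows that $\ell_1$ is constant. As $\lambda\ne0$, we get $a=0$.
\end{proof}

\begin{remark}
The discrete B-Toda lattices of \cite{CHHL} are built on the kernel $(x-y)/(xy+x+y)$. Its PSOPs therefore satisfy a four-term recurrence with linear coefficients, but in general not one of the form \eqref{eq:four}.
\end{remark}

\subsection{The kernels of the B-Toda lattice in $2+1$ dimensions}
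Let $q$ be continuous, positive and strictly increasing on $I$, and let
\begin{equation}\label{eq:q}
\omega(x,y)=\frac{q(x)-q(y)}{q(x)+q(y)},\qquad K(x,y)=\frac{2q(x)}{q(x)+q(y)} .
\end{equation}
By Cauchy's determinant formula, $K$ is regular on $I$. Let $\mathcal K$ be the field of all $\varphi\in\C(X)$ such that both $\varphi(q(x))$ and $\varphi(-q(x))$ are rational functions of $x$.

\begin{theorem}\label{th:q}
For the kernel \eqref{eq:q}, we have $\sigma(\omega)=\infty$ if $\mathcal K=\C$. Otherwise $\mathcal K=\C(\varphi)$ for some $\varphi$, and
\[
\sigma(\omega)=2\deg(\varphi\circ q)+\deg\varphi .
\]
In particular, $\sigma(\omega)=2d+1$ if $q$ is rational of degree $d$. For $q=x^\theta$ on $(0,\infty)$, we have $\sigma(\omega)=2k+l$ if $\theta=k/l$ in lowest terms, and $\sigma(\omega)=\infty$ if $\theta$ is irrational.
\end{theorem}
\begin{proof}
For rational $\varphi$, the function $(\varphi(X)-\varphi(-Y))/(X+Y)$ has finite rank. So each nonconstant $\varphi\in\mathcal K$ gives an admissible pair $(\varphi\circ q,\varphi\circ(-q))$.

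Conversely, let $(f,g)$ be admissible. For suitable distinct points $y_i$ there is a nontrivial relation
\[
\sum_ic_i\,\frac{f(x)-g(y_i)}{q(x)+q(y_i)}=0 .
\]
Solving for $f$ gives $f=\varphi\circ q$ with $\varphi$ rational. Then $\big(\varphi(-q(y))-g(y)\big)K(x,y)$ has finite rank. As $K$ is regular, $g=\varphi\circ(-q)$ off a finite set, and hence everywhere by continuity.

The minimal pair therefore comes from a L\"uroth generator $\varphi$ of $\mathcal K$. The rows of $K$ lie in the field $\C(q)$, which has degree $\deg\varphi$ over $\C(g)$. They span it. Indeed, a $\C(g)$-linear functional that kills $1/(X+q)$ for infinitely many $X$ kills it for generic $X$, and so kills all powers of $q$. Thus $m=\deg\varphi$.

In the examples, we have $\varphi=X$ for rational $q$, and $\varphi=X^l$ for $q=x^{k/l}$. For irrational $\theta$, the functions $x$ and $x^\theta$ are algebraically independent.
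\end{proof}

\begin{remark}
For a polynomial $q$ of degree $d$, the shortest recurrence can be written down by the argument of \cite{BGS,CLTY}. By \eqref{eq:q}, we have $B(q\pi_n,Q)=2\beta(q\pi_n)\beta(Q)$ for $Q\in\Pi_{n-1-d}$. So Lemma \ref{lem:basic} gives
\[
q(z)\,(P_n+u_nP_{n-1})=\sum_{j=-d-1}^{d}c_{n,j}P_{n+j},\qquad n>d .
\]
This has $2d+2$ terms and reduces to \eqref{eq:four} for $q=z$.
\end{remark}

\subsection{The kernel of the orthogonal ensembles}
Let $\omega=\sgn(x-y)$. It satisfies (H1) and (H2), since the relevant Pfaffians are $\pm1$. Let $C$ be a nonzero polynomial. For all but finitely many $x$, the row $C(x,\cdot)\sgn(x-\cdot)$ fails to be analytic exactly at $x$. These rows are linearly independent, so $\sigma(\omega)=\infty$.

\begin{coro}
For $\omega=\sgn(x-y)$ and generic weights, the PSOPs satisfy no recurrence of any order.
\end{coro}

\begin{remark}
For this kernel and a Gaussian weight, de Bruijn's formula identifies $P_n$ with the average characteristic polynomial of the Gaussian orthogonal ensemble. This is a Hermite polynomial, so a three-term recurrence holds. The exceptional set in Theorem \ref{th:main} therefore cannot be removed.
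\end{remark}

\section{Conclusion and discussions}\label{sec:conc}

The four-term recurrence of the Bures PSOPs is the case $d=m=1$ of a general law. Under (H1) and (H2), a recurrence valid for all weights exists exactly when the kernel has finite displacement rank with respect to rational functions, and its least order is $2d+m$. Together with the evolution \eqref{eq:flow}, such a recurrence plays the role that \eqref{eq:four} plays in the Lax pair of the B-Toda lattice.

Several questions remain. We have not written out the lattices attached to kernels of higher index, nor expressed their recurrence coefficients through tau-functions. Lemma \ref{lem:upper} bounds the degree of the coefficients, but we have characterized the kernels with linear coefficients only in the four-term case. Finally, our theorem does not describe the exceptional weights, which include classical ones.

\appendix
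\section{On ultraproducts}\label{app}

Let $E$ be an infinite set. The sets $\{S:x\in S\}$, $x\in E$, of finite subsets of $E$ have the finite intersection property. So they belong to an ultrafilter on the set of all finite subsets of $E$. A statement holds \textit{for most $S$} if it holds on a member of this ultrafilter. In particular, any given finite set is contained in most $S$.

The ultraproduct of a family of sets $M_S$ consists of the families $(m_S)$ with $m_S\in M_S$, two families being identified if they agree for most $S$. In the proof of Theorem \ref{th:lower}, $\F^*$, $\LL^*$ and $E^*$ are the ultraproducts of $\F$, $\LL_S$ and $S$.

\L o\'s's theorem \cite[Section 4.1]{CK} states that a first-order formula holds for finitely many elements of an ultraproduct if and only if it holds for their representatives for most $S$. We use the following instances.
\begin{enumerate}[I.]
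\item An ultraproduct of fields is a field, and it is algebraically closed if the factors are.
\item Polynomials and rational functions over the ultraproduct correspond to families of bounded degree. Finitely many such polynomials are linearly dependent if and only if their representatives are dependent for most $S$.
\item A polynomial equation or inequation in finitely many elements holds if and only if it holds for most $S$. Applied to minors, this shows that an ultraproduct of matrices has rank at most $R$ if and only if most of the matrices do. It also shows that regularity is preserved.
\end{enumerate}

\end{document}
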